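\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Splitting curves via conic bundles]{Splitting curves of plane quartics\\ via conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Artebani proved that the generic plane quartic in a Heegner divisor of type $n>1$ of Kond\=o's ball quotient has a rational splitting curve, of degree $2(n-1)$ or $n-2$ according to the index of the divisor. We give a short proof which treats all types and indices at once. It rests on a parity lemma and on a conic bundle on the associated Del Pezzo surface, and it needs no discriminant forms and no Weyl group.
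\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A smooth plane quartic $C$ determines a tower of double covers
$$X\lra S\lra\PP^2,$$
where $S$ is a Del Pezzo surface of degree two and $X$ is a $K3$ surface, cyclic of degree four over the plane. By means of the periods of $X$, S. Kond\=o \cite{K} identified the moduli space of smooth quartics with an open subset of an arithmetic quotient of the complex $6$-ball. The hyperplane sections of the ball cut out by lattice vectors give the \emph{Heegner divisors} of this quotient. Each of them has a type $n\geq1$ and an index $m\in\{1,2\}$.

The geometric meaning of these divisors was found by M. Artebani. Her main result \cite[Theorem 4.6]{A} says that, for $n>1$, the generic quartic in such a divisor has a rational \emph{splitting curve}, i.e. a plane curve with four distinct lifts to $X$, whose lifts to $S$ are smooth and whose degree is $2(n-1)$ if $m=1$ and $n-2$ if $m=2$. Her proof, which is the only one known to us, starts from an explicit model of the anti-invariant lattice in $H^2(X,\Z)$, of the automorphism and of the gluing with the invariant lattice. It then uses the list of the $256$ elements of the discriminant group and their orbits under $W(E_7)$ to choose a $(-2)$-class in each of four cases.

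The purpose of this note is to prove the theorem without this material. We take a divisor class on $X$ which is shortest modulo the classes coming from $S$. Two groups of order $2^7$ show that it has odd degree on the fibres of some conic bundle of $S$, pulled back to $X$. We can then move it to a $(-2)$-class of degree one on these fibres. The components of this class lie over sections of the conic bundle or inside its fibres, so their images in $S$ are automatically smooth and rational. Type and index play no role until the last line, and the argument applies to every smooth quartic in a Heegner divisor.

Several ideas are borrowed. The plan of producing a $(-2)$-class and proving its irreducibility by comparing degrees comes from \cite{A}, and the classes chosen there are special cases of \eqref{x} below. The $\Z[i]$-module structure is due to Kond\=o, and the role of the prime $1+i$ in his lattice is well known, see \cite{HR} and \cite[\S7]{KR}. Our parity lemma replaces his description of the discriminant group \cite[Lemma 2.1]{K}. Genus one fibrations induced on $K3$ double covers by conic bundles are studied in \cite{GS} and \cite{CMPT}. No result of \cite{A} is used in the proofs, and Kond\=o's theorem serves only to attach a quartic to a point of the ball.\\

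The first section fixes the notation for the surfaces involved.

The second section recalls the period map and proves the parity lemma.

In the third section we define the type and the index of a Heegner divisor and compute the relevant minimal norm.

The fourth section constructs the splitting curve and deduces the main theorem.

The last section goes through the cases of low degree.

\section{Notation and Preliminaries}\label{not}
We work over $\C$. The standard facts on $K3$ and Del Pezzo surfaces recalled here can be found in \cite{BPV} and \cite{DO}.\\

Let $C=\{F=0\}\subset\PP^2$ be a smooth quartic and put
$$X=\{t^4=F\}\subset\PP^3,\qquad \sigma:t\mapsto it,\qquad \tau=\sigma^2,\qquad S=X/\langle\tau\rangle.$$
The projection $\pi:X\to\PP^2$ is the composition of the double covers $\pi_2:X\to S$ and $\pi_1:S\to\PP^2$. We write $\iota$ for the covering involution of $\pi_1$.

The surface $S$ is a \emph{Del Pezzo surface} of degree two and $\pi_1$ is its anti-canonical map. Thus $S$ is a plane blown up in seven points, and $H^2(S,\Z)=\Pic(S)$ has an orthogonal basis $e_0,\dots,e_7$ with $e_0^2=1$ and $e_j^2=-1$ for $j\geq1$. The canonical class is $k=-3e_0+e_1+\dots+e_7$. The lines through the $j$-th point give a \emph{conic bundle} $S\to\PP^1$ with fibre class
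$$f_j=e_0-e_j,\qquad j=1,\dots,7.$$
The class $f_j$ is nef, $f_j^2=0$ and $(f_j,-k)=2$. In particular
\begin{equation}\label{conj}
f_j+\iota^*f_j=\pi_1^*\pi_{1*}f_j=-2k.
\end{equation}
An irreducible curve $Z\subset S$ with $(Z,f_j)\leq1$ is either a section of the conic bundle or a component of a fibre. In both cases it is smooth and rational.

The surface $X$ is a \emph{$K3$ surface}. The lattice $L=H^2(X,\Z)$ is even and unimodular of rank $22$, and $\Pic(X)$ is a primitive sublattice. By Riemann--Roch, if $y\in\Pic(X)$ and $y^2=-2$, then $y$ or $-y$ is effective. For $x\in\Pic(S)$ we put $\tilde x=\pi_2^*x$, so that $h=-\tilde k$ is the hyperplane class. For $x,x'\in\Pic(S)$ and $y\in L$ we have
$$(\tilde x,\tilde x')=2(x,x'),\qquad (y,\tilde x)=(\pi_{2*}y,x),\qquad \pi_2^*\pi_{2*}y=y+\tau^*y.$$

\section{Kond\=o's ball quotient}
\subsection{The period map}
Let $L_\pm=\{y\in L:\tau^*y=\pm y\}$. The holomorphic two-form of $X$ belongs to the $i$-eigenspace $W$ of $\sigma^*$ in $L_-\otimes\C$, and it gives a point of the ball
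$$B=\{[\omega]\in\PP(W):(\omega,\bar\omega)>0\}.$$
Let $\Gamma$ be the group of isometries of $L_-$ which commute with $\sigma^*$. For $r\in L_-$ put $H_r=\{[\omega]\in B:(\omega,r)=0\}$.

\begin{Thm}[{Kond\=o, \cite[Theorem 2.5]{K}}]\label{kondo}
The period map is an isomorphism from the moduli space of smooth plane quartics onto the quotient by $\Gamma$ of the complement in $B$ of the sections $H_\delta$, where $\delta\in L_-$ and $\delta^2=-2$.
\end{Thm}

As usual, the cohomology of each surface in the family is identified with $L$ by a marking compatible with $\sigma^*$.

\subsection{A module over the Gaussian integers}
The first lemma is well known. We include the proof for completeness.

\begin{Lem}\label{plus}
$L_+=\pi_2^*\Pic(S)$.
\end{Lem}
\begin{proof}
Pull-backs are invariant. Conversely, let $y\in L_+$. Then $2y=\pi_2^*\pi_{2*}y$, so $y\in\Pic(X)$, and after adding a multiple of $h$ we may suppose that $y$ is effective. The action of $\tau$ on the projective space $|y|$ has a fixed point, so $y$ is represented by an invariant divisor. Such a divisor is a sum of reduced inverse images of irreducible curves of $S$. Each of these is a pull-back, except for the ramification curve $\{t=0\}$, whose class is $-\tilde k$.
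\end{proof}

The group $N=L/L_+$ is free of rank $14$ and $\tau^*$ acts on it as $-1$. Letting $i$ act as $\sigma^*$, we make $N$ a free $\Z[i]$-module of rank $7$. We write $\bar y$ for the image in $N$ of $y\in L$.

\begin{Lem}[Parity]\label{parity}
Let $y\in L$. Then $\bar y\in(1+i)N$ if and only if $(y,\tilde f_j)$ is even for all $j=1,\dots,7$.
\end{Lem}
\begin{proof}
The classes $e_0,f_1,\dots,f_7$ are a basis of $\Pic(S)$, so by Lemma \ref{plus} the $\tilde f_j$ are part of a basis of $L$. Since $L$ is unimodular, the map
$$L\lra(\Z/2)^7,\qquad y\longmapsto\big((y,\tilde f_j)\bmod 2\big)_j$$
is onto. It vanishes on $L_+$, where all intersection numbers are even. It also vanishes on $(1+\sigma^*)L$, because $(z+\sigma^*z,\tilde f_j)=2(z,h)$ by \eqref{conj}. So it induces a surjection $N/(1+i)N\to(\Z/2)^7$. Both groups have order $2^7$, hence this is a bijection.
\end{proof}

We define the \emph{norm} of $y\in L$ by
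\begin{equation}\label{norm}
\nu(y)=-\tfrac12(y-\tau^*y)^2=(\pi_{2*}y)^2-2y^2 .
\end{equation}
The two expressions agree since $(y+\tau^*y)^2+(y-\tau^*y)^2=4y^2$. The norm is an integer which depends only on $\bar y$. Every $v\in L_-$ satisfies $(v,\sigma^*v)=0$, so
$$\nu(\alpha\bar y)=|\alpha|^2\,\nu(\bar y)\qquad\text{for }\alpha\in\Z[i].$$
If $y\in\Pic(X)\setminus L_+$, then $y-\tau^*y$ is a non-zero divisor class orthogonal to $h$, and $\nu(y)>0$ by the Hodge index theorem.

\section{Heegner divisors and their index}\label{index}
The following definitions are those of \cite[\S3]{A}.

\begin{Def}
Let $r\in L_-$ with $r^2=-2n<0$, and assume that $\Lambda_r=\langle r,\sigma^*r\rangle$ is primitive in $L_-$. The image $\mathcal D_r$ of $H_r$ in $B/\Gamma$ is a \emph{Heegner divisor} of \emph{type} $n$. Let $P$ be the primitive closure of $L_+\oplus\Lambda_r$ in $L$ and
$$M_r=P/(L_+\oplus\Lambda_r).$$
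The \emph{index} $m_r$ of $\mathcal D_r$ is given by $|M_r|=2^{m_r}$.
\end{Def}

Multiplying $r$ by a non-zero Gaussian integer does not change $H_r$. The primitivity of $\Lambda_r$ fixes this ambiguity up to a unit, and it gives $P\cap L_-=\Lambda_r$.

\begin{Prop}\label{M}
The $\Z[i]$-module $P/L_+$ is free of rank one, and a generator $\bar y$ has norm $4n/|M_r|$. Moreover $M_r\cong\Z/2$ or $(\Z/2)^2$.
\end{Prop}
\begin{proof}
The submodule $P/L_+$ of $N$ is primitive of rank one, so it is a free direct summand. Write $\bar r=\alpha\bar y$. Then $M_r\cong\Z[i]/(\alpha)$ has order $|\alpha|^2$, and
$$4n=\nu(r)=|M_r|\,\nu(y).$$
The vector $y-\tau^*y$ lies in $P\cap L_-=\Lambda_r$ and maps to $2\bar y$, so $\alpha$ divides $2$. Since $r$ is orthogonal to all the $\tilde f_j$, Lemma \ref{parity} shows that $1+i$ divides $\alpha$. Thus $(\alpha)=(1+i)$ or $(2)$.
\end{proof}

An integral class orthogonal to all of $H_r$ is also orthogonal to its complex conjugate, and therefore lies in $P$. So the points $[\omega]\in H_r$ outside countably many proper hyperplane sections satisfy $\omega^\perp\cap L=P$. As in \cite{A}, these are called the \emph{generic} points. If $n>1$, then $\Lambda_r$ has no vector of square $-2$. By Theorem \ref{kondo}, a generic point then comes from a smooth quartic $C_r$. The associated surfaces are denoted by $S_r$ and $X_r$, and
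$$\Pic(X_r)=P.$$

\section{Heegner divisors and splitting curves}
\subsection{Arbitrary smooth quartics}
In this subsection $C$ is any smooth quartic.

\begin{Def}
We say that an irreducible curve $D\subset\PP^2$ is a \emph{splitting curve} for $C$ when $\pi^{-1}(D)$ has four irreducible components. We call it \emph{good} if in addition $\pi_1^{-1}(D)$ consists of two smooth rational curves.
\end{Def}

We will use one numerical identity twice. Let $y\in L$ and $x=\pi_{2*}y$. Since $(y,h)=-(x,k)$, formula \eqref{norm} gives
\begin{equation}\label{deg}
y^2=-2\ \text{ and }\ x^2+(x,k)=-2\quad\Longrightarrow\quad (y,h)=\nu(y)-2 .
\end{equation}

\begin{Lem}\label{good}
Let $R\subset X$ be an irreducible curve such that $\tau(R)\neq R$ and $Z=\pi_2(R)$ is smooth and rational. Then $R$ is smooth and rational, $D=\pi(R)$ is a good splitting curve, and
$$\deg D=(R,h)=\nu(R)-2.$$
Every good splitting curve arises in this way.
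\end{Lem}
\begin{proof}
The stabilizer of $R$ in $\langle\sigma\rangle\cong\Z/4$ does not contain $\tau$, so it is trivial. Hence $\pi^{-1}(D)$ consists of four distinct translates of $R$, the curve $\pi_1^{-1}(D)$ has the two components $Z$ and $\iota(Z)$, and the maps $R\to Z\to D$ are birational. In particular $\deg D=(R,h)$ and $\pi_{2*}R=Z$. As $Z$ is smooth, $R\cong Z\cong\PP^1$. By adjunction on $X$ and on $S$, we can apply \eqref{deg} to $R$.

Conversely, if $D$ is a good splitting curve, then $\langle\sigma\rangle$ permutes the four components of $\pi^{-1}(D)$ transitively, hence freely. Any of them can be taken as $R$.
\end{proof}

\begin{Prop}\label{main}
Assume that $\Pic(X)\neq L_+$, and let $\mu$ be the minimum of $\nu$ on $\Pic(X)\setminus L_+$. Then $C$ has a good splitting curve of degree $\mu-2$, and none of smaller degree.
\end{Prop}
\begin{proof}
A curve $R$ as in Lemma \ref{good} has positive norm, so its class is not in $L_+$. Hence every good splitting curve has degree at least $\mu-2$.

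Choose $y\in\Pic(X)$ with $\nu(y)=\mu$. If we had $\bar y=(1+i)\bar z$ with $z\in L$, then $2\bar z=(1-i)\bar y$, so $z$ would be a divisor class of norm $\mu/2$. This is impossible. By Lemma \ref{parity}, after renumbering $e_1,\dots,e_7$, the class $E=\tilde f_1$ has odd intersection with $y$.

We now change $y$ by elements of $L_+$, which leaves $\nu(y)$ unchanged.
\begin{itemize}
\item[i)] Since $(\tilde e_1,E)=2$, adding a multiple of $\tilde e_1$ gives $(y,E)=1$.
\item[ii)] The classes $\tilde e_2,\dots,\tilde e_7$ have square $-2$ and are orthogonal to $E$ and to each other. Adding multiples of them gives $b_j=(y,\tilde e_j)\in\{0,1\}$ for $j\geq2$.
\item[iii)] Since $(y+sE)^2=y^2+2s$ and $L$ is even, adding a multiple of $E$ gives $y^2=-2$.
\end{itemize}
Each step preserves the conditions obtained before it. By i) and ii) there is an integer $a$ such that
\begin{equation}\label{x}
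x=\pi_{2*}y=ae_0-(a-1)e_1-\sum_{j\geq2}b_je_j .
\end{equation}
Then $x^2+(x,k)=a(a-3)-(a-1)(a-2)=-2$, and \eqref{deg} gives $(y,h)=\mu-2$.

Since $y^2=-2$, $E$ is nef and $(y,E)=1$, the class $y$ is represented by an effective divisor. As $y\notin L_+$, this divisor has an irreducible component $R$ with $\tau(R)\neq R$. Its image $Z=\pi_2(R)$ satisfies
$$(Z,f_1)=(R,E)\leq(y,E)=1,$$
so $Z$ is smooth and rational. By Lemma \ref{good}, $\pi(R)$ is a good splitting curve of degree $(R,h)\leq(y,h)=\mu-2$. The lower bound above forces equality.
\end{proof}

\subsection{The generic quartic of a Heegner divisor}
We can now prove Artebani's theorem, together with the minimality of the degree.

\begin{Thm}\label{heg}
Let $\mathcal D_r$ be a Heegner divisor of type $n>1$ and index $m_r$. The generic quartic $C_r$ in $\mathcal D_r$ has a rational splitting curve $D$ such that:
\begin{itemize}
\item[1)] $\deg D=2(n-1)$ if $m_r=1$, and $\deg D=n-2$ if $m_r=2$;
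\item[2)] $\pi_1^{-1}(D)$ consists of two smooth rational curves in $S_r$, and $\pi^{-1}(D)$ consists of four smooth rational curves in $X_r$.
\end{itemize}
No splitting curve of smaller degree satisfies 2).
\end{Thm}
\begin{proof}
We have $\Pic(X_r)=P$, so Proposition \ref{M} gives $\mu=4n/2^{m_r}$. By Proposition \ref{main}, the least degree of a good splitting curve is $4n/2^{m_r}-2$, which is the number in 1). Such a curve is rational and satisfies 2) by Lemma \ref{good}.
\end{proof}

\begin{Cor}
Every smooth quartic whose period lies in $\mathcal D_r$ has a good splitting curve of degree at most $4n/2^{m_r}-2$.
\end{Cor}
\begin{proof}
Here $P\subset\Pic(X)$, so $\mu\leq4n/2^{m_r}$ and Proposition \ref{main} applies.
\end{proof}

\begin{Rem}\label{odd}
Two further facts from \cite{A} follow at once. Let $R$ be a component of $\pi^{-1}(D)$ in Theorem \ref{heg}.\\
i) The class of $R$ has minimal norm, so it generates $P/L_+$ over $\Z[i]$. Hence $L_+$, $R$ and $\sigma^*R$ generate $\Pic(X_r)$.\\
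ii) If $m_r=2$, then $\deg D$ and $n$ are odd. Indeed, the four translates of $R$ add up to $(\deg D)h$. If $\deg D=2c$, then $R+\sigma^*R-ch$ lies in $P\cap L_-=\Lambda_r$. So $1+i$ annihilates $M_r$, and $m_r=1$.
\end{Rem}

\section{Examples}
The cases of degree at most three are worked out in \cite[\S5]{A}. We indicate how they appear in the formula $\deg D=\mu-2$. On a lift $R$ of $D$ we have $F=t^4$, so the divisor cut by $C$ on the normalization of $D$ is divisible by four.

\subsection{Lines}
For $(n,m_r)=(3,2)$ we have $\mu=3$. Then $D$ is a line with $C\cdot D=4p$, i.e. a hyperflex line.

\subsection{Conics}
For $n=2$ the index is $1$ by Remark \ref{odd}, and $\mu=4$. Then $D$ is a smooth conic with $C\cdot D=4p+4q$.

\subsection{Cubics}
For $(n,m_r)=(5,2)$ we have $\mu=5$. Then $D$ is a singular cubic which is already normalized by its lifts to $S$. The smoothness of these lifts matters for the minimality in Theorem \ref{heg}. In \cite[\S5.3]{A}, splitting cubics with singular lifts to $S$ lead to type $7$ and index $2$, where the least degree of a good splitting curve of the generic quartic is five.

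\end{document}
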